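\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}^{\,\beta W}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\def\SC{Stone-\v{C}ech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainTheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

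\begin{document}

\title[Widely-connected spaces and their Stone-\v{C}ech compactification]
{Biconnected sets and the Stone-\v{C}ech compactification of widely-connected spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{widely-connected; biconnected; dispersion point; Stone-\v{C}ech compactification; indecomposable continuum; tangle}
\subjclass[2020]{54D35, 54D05, 54F15, 05C63}

\begin{abstract}
We construct a completely metrizable widely-connected space whose \SC\ compactification is decomposable, answering a question of Bellamy. The same framework yields, in ZFC, a biconnected subset of the plane without a dispersion point.
\end{abstract}

\maketitle

\section{Introduction}

A connected space is \emph{widely-connected} if each of its connected subsets with more than one point is dense. Swingle~\cite{Swingle} discovered such spaces in 1931 as dense subsets of indecomposable continua. This is a natural place to look for them, since a continuum is indecomposable precisely when all its proper subcontinua are nowhere dense, and it is an old problem whether there is any other. A space with an indecomposable compactification also has an indecomposable \SC\ compactification, so the problem can be put as follows, see Bellamy~\cite{Bellamy}: \emph{is $\beta W$ indecomposable for every widely-connected Tychonoff space~$W$?}

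The closest earlier work is due to Lipham. In~\cite{LiphamBeta} he characterised the spaces whose \SC\ compactification is indecomposable, and proved that indecomposability and irreducibility are equivalent for compactifications of separable metrizable widely-connected spaces. He also answered a question of Mioduszewski by constructing a widely-connected subset of $\R^3$ that lies in a single composant of each of its compactifications. In~\cite{LiphamBucket} he found a completely metrizable widely-connected subset of the plane. Bellamy's question was left open by these papers and, to our knowledge, has remained so.

Our approach comes from infinite graph theory. Kurkofka and Pitz~\cite{KP} showed that the components of the \SC\ remainder of a graph $G$ are its tangles: what decides whether two points lie in the same component is how they choose sides of the separations of~$G$. A striking instance of this principle is their Jumping `Arc' Lemma. Delete from $\beta G$ all the inner points of edges of~$G$, so that nothing is left of $G$ but its discrete vertex set. Then two vertices still lie in a common continuum, unless a finite cut separates them.

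We turn this into a method of construction. Starting from a graph whose edges form a Cantor set, we keep all the vertices and only a sparse set of inner edge points. The resulting space $W$ has the same separations as the graph, so $\beta W$ behaves as though all the edges were there. This remains true if some edges are emptied completely, as long as they are limits of others. A connected subset of~$W$, however, cannot use such an edge unless it also meets the edges converging to it. This discrepancy gives our first main result.

\begin{mainTheorem}\label{main1}
There is a completely metrizable widely-connected space $W\subset\R^3$ such that every Hausdorff compactification of $W$, and in particular $\beta W$, is decomposable. Moreover, every finite subset of such a compactification lies in a proper subcontinuum.
\end{mainTheorem}

Our second result concerns a problem that goes back to Knaster and Kuratowski~\cite{KK}. Their fan is \emph{biconnected}: it is connected, but is not the union of two disjoint connected sets with more than one point each. The reason is that it has a \emph{dispersion point}, one that lies in all such subsets. Does every biconnected set have a dispersion point? In 1937 Miller~\cite{Miller} gave a counterexample in the plane, assuming the Continuum Hypothesis. Related sets were later constructed by Rudin~\cite{Rudin58,Rudin95}, but every metrizable counterexample that we know of relies on an axiom beyond ZFC. We show that none is needed.

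\begin{mainTheorem}\label{main2}
In ZFC, there is a widely-connected subset of the plane in which any finitely many connected subsets, each with more than one point, have a point in common. In particular, this set is biconnected and has no dispersion point.
\end{mainTheorem}

Here the part of the dispersion point is taken over by a free ultrafilter on a countable set, much as ultrafilter tangles~\cite{Diestel} take over from ends in graphs that are not locally finite. We keep Miller's scheme of running separators through prescribed parts of a countable dense set. What replaces the Continuum Hypothesis is a way of labelling these separators.

Section~\ref{secReview} fixes terminology and states the classical results that we use. Section~\ref{secGraphs} introduces our graphs, together with the sets of inner edge points that we keep, which we call sieves. In Section~\ref{secCompare} we determine the components of certain closed subsets of $\beta W$ from the separations of the graph. Two sieves are constructed in Section~\ref{secSieves}, and Section~\ref{secProofs} combines them with two graphs to prove the main theorems. Section~\ref{secObs} adds three observations, among them that a single space can be both biconnected and a counterexample to Bellamy's question.

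\section{Reviewing connected spaces}\label{secReview}

\subsection{Terminology}
A set is \emph{non-degenerate} if it has more than one point. A space is \emph{hereditarily disconnected} if it has no non-degenerate connected subset, and widely-connected spaces are understood to be non-degenerate. Thus $p$ is a dispersion point of a connected space $W$ if and only if $W\setminus\{p\}$ is hereditarily disconnected. A \emph{continuum} is a non-empty compact connected Hausdorff space. It is \emph{decomposable} if it is the union of two proper subcontinua or, equivalently, if it has a proper subcontinuum with non-empty interior. We count the empty space as zero-dimensional and write $\cont=2^{\aleph_0}$. The following fact is well known.

\begin{lemma}\label{noDispersion}
A metrizable widely-connected space has no dispersion point.
\end{lemma}
\begin{proof}
Let $W$ be such a space and $p\in W$. If $W\setminus\{p\}$ were the disjoint union of non-empty open sets $A$ and $B$, then $A\cup\{p\}$ would be connected, non-degenerate and not dense. So the infinite set $W\setminus\{p\}$ is connected.
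\end{proof}

\subsection{Three classical tools}

\begin{lemma}[\v{S}ura-Bura {\cite[Theorem~6.1.23]{Engelking}}]\label{suraBura}
Two points of a compact Hausdorff space lie in the same component if and only if no clopen set contains exactly one of them.
\end{lemma}

\begin{lemma}[Countable sum theorem {\cite[Theorem~7.2.1]{Engelking}}]\label{sumThm}
A separable metrizable space that is the union of countably many closed subspaces of dimension at most $n$ has dimension at most $n$.
\end{lemma}

\begin{lemma}[Kuratowski--Ulam and Mycielski]\label{mycielski}
Let $U$ be a Cantor set, let $U_1\subset U$ be comeagre, and let $\approx$ be a Borel relation on $U$ such that $\{\,e'\mid e\approx e'\,\}$ is meagre for every $e\in U$. Then there is a Cantor set $P\subset U_1$ such that $e\not\approx e'$ for all distinct $e,e'\in P$.
\end{lemma}
\begin{proof}
The union of $\approx$ and $(U\setminus U_1)\times U$ is meagre in $U\times U$ by \cite[Theorem~8.41]{Kechris}. By \cite[Theorem~19.1]{Kechris}, there is a Cantor set $P\subset U$ no two distinct points of which form a pair in this union.
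\end{proof}

\section{Cantor graphs and their sieves}\label{secGraphs}

\subsection{The 1-complex of a Cantor graph}
A \emph{Cantor graph} consists of a Cantor set $E$ of \emph{edges}, a zero-dimensional compact metrizable space $V$ of \emph{vertices}, and continuous maps $\partial_0,\partial_1\colon E\to V$ giving the endvertices of each edge. We require that every vertex is incident with at least one edge and with only finitely many. The \emph{1-complex} $G$ of the graph is obtained from $V\sqcup(E\times[0,1])$ by identifying $(e,i)$ with $\partial_i(e)$ for $i=0,1$. We use the same name for a graph and its 1-complex, and we also call the image of $\{e\}\times[0,1]$ in $G$ the edge~$e$.

The identification is a closed equivalence relation, so $G$ is compact and metrizable. It contains $V$ as a closed subspace and $E\times(0,1)$ as the dense open complement of~$V$. By Lemma~\ref{sumThm} it is one-dimensional, so it embeds in $\R^3$ by the Menger--N\"obeling theorem~\cite[Chapter~V]{HW}.

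\begin{notation}
A point $(e,t)$ lies \emph{over} $e$ and has \emph{height} $t$. The sets $\{e\}\times[0,1]$ are the \emph{verticals}. For a clopen set $F\subset E$ we write $G-F$ for the compact space $G\setminus(F\times(0,1))$.
\end{notation}

A \emph{separation} of $G-F$ is a partition $\{A,B\}$ of $V$ into two clopen, possibly empty, sets such that no edge outside $F$ has endvertices in both. We then write $G[A]$ for the union of $A$ with all the edges outside $F$ whose endvertices lie in~$A$. The sets $G[A]$ and $G[B]$ are compact and partition $G-F$, so they are clopen in $G-F$. Since edges are connected, every clopen subset of $G-F$ is of this form.

\subsection{Sieves}
The next definition involves only the Cantor set $E$.

\begin{definition}\label{defSieve}
A set $M\subset E\times(0,1)$ is a \emph{sieve} if the following holds for every open $U\subset E$. Whenever $O_0,O_1$ are disjoint open subsets of $U\times[0,1]$ whose union contains all the points of $M\cup(E\times\{0,1\})$ over $U$, no vertical meets both $O_0$ and~$O_1$.

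We call $M$ \emph{thin} over a set $E'\subset E$ if $M\cap(E'\times(0,1))$ is zero-dimensional.
\end{definition}

\begin{lemma}\label{sieveBasics}\leavevmode
\begin{enumerate}
\item Every sieve is dense in $E\times(0,1)$.
\item Deleting from a sieve all its points over a closed nowhere dense set $E_0\subset E$ leaves a sieve.
\item If $M\subset E\times(0,1)$ meets every compact $S\subset E\times(0,1)$ whose projection to $E$ has non-empty interior, then $M$ is a sieve.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). If $M$ avoids $U\times\{t\}$ for some non-empty open $U$ and some $t\in(0,1)$, then $U\times[0,t)$ and $U\times(t,1]$ violate the definition.

For the other two parts, suppose that $U,O_0,O_1$ violate the definition for the set in question. The set of all $e$ whose vertical meets both $O_0$ and $O_1$ is open and non-empty. Hence it includes a non-empty clopen set $U'$, which in (ii) we choose disjoint from~$E_0$. In (ii), the parts of $O_0$ and $O_1$ over $U'$ then violate the definition for the original sieve. In (iii), the compact set $(U'\times[0,1])\setminus(O_0\cup O_1)$ lies in $E\times(0,1)$ and avoids~$M$. It projects onto $U'$ because verticals are connected, a contradiction.
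\end{proof}

\subsection{Two examples}

\begin{example}[The bucket-handle]\label{exBucket}
Let $C\subset[0,1]\times\{0\}$ be the middle-third Cantor set. Knaster's bucket-handle $\mathbb{K}\subset\R^2$ consists of the upper semicircles with centre $1/2$ through the points of $C$ and, for each $n\ge1$, the lower semicircles with centre $5/(2\cdot3^n)$ through the points of $C\cap[2/3^n,3/3^n]$. It is an indecomposable continuum, and its non-degenerate proper subcontinua are arcs; see \cite[\S48.V]{Kuratowski} and \cite[2.9]{Nadler}.

Let $V$ consist of the origin and the midpoints of all these semicircles, and let $E=C$. The edge $e\in C$ runs along two quarter circles, from the upper midpoint through $e$ to the lower midpoint; for $e=0$ it stops at the origin. Traversing each edge at constant speed exhibits $\mathbb{K}$ as the 1-complex of a Cantor graph.
\end{example}

\begin{example}[The solenoid of solenoids]\label{exSolenoid}
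Let $\Ztwo$ be the group of $2$-adic integers, a Cantor set in which the positive integers are dense. Put $E=\Ztwo\times\Ztwo$. Let $V$ be obtained from $\Ztwo\times\Ztwo$ by identifying $(c,1)$ with $(c+1,0)$ for every~$c$, and write $[c,b]$ for the class of $(c,b)$. The identified points form a Cantor set in $V$ whose complement is $\sigma$-compact and zero-dimensional, so $V$ is zero-dimensional by Lemma~\ref{sumThm}. Setting
\[
\partial_0(c,b)=[c,b]\quad\text{and}\quad\partial_1(c,b)=[c,b+1]
\]
defines a Cantor graph $\mathbb{S}$.

For $c\in\Ztwo$, the \emph{slice} $\Sigma_c$ is the union of the edges $(c,b)$ with $b\in\Ztwo$. The \emph{spine} is the union of the edges $(c,0)$ with $c\in\Ztwo$; note that $(c,0)$ joins $[c,0]$ to $[c+1,0]$. The slices and the spine are dyadic solenoids. They are connected, since in each of them the edges with integer index form a dense line. Every slice shares an edge with the spine, so $\mathbb{S}$ is connected. The only points common to distinct slices are the vertices $[c,1]=[c+1,0]$, each of which lies in $\Sigma_c$ and $\Sigma_{c+1}$ alone.
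\end{example}

\section{Comparing the Stone-\texorpdfstring{\v{C}}{C}ech compactification with the graph}\label{secCompare}

Throughout this section, $G$ is a Cantor graph, $M\subset E\times(0,1)$ is a sieve, and
\[
W=V\cup M\subset G.
\]
For clopen $F\subset E$ we put $W-F=W\cap(G-F)$. This set is closed in $W$, and it is dense in $G-F$ by Lemma~\ref{sieveBasics}~(i).

\subsection{Components in the compactification are determined by separations}
The next two lemmas are modelled on those of the same names in~\cite{KP}.

\begin{lemma}[Separating Lemma]\label{separating}
Let $F\subset E$ be clopen. Every clopen subset of $W-F$ has the form $W\cap G[A]$ for a separation $\{A,B\}$ of $G-F$. In particular, $W$ is connected if $G$ is.
\end{lemma}
\begin{proof}
Let $\{N_0,N_1\}$ be a partition of $W-F$ into clopen sets, and put $U=E\setminus F$. The preimages of $N_0$ and $N_1$ in $U\times[0,1]$ partition the set of points of $M\cup(E\times\{0,1\})$ over $U$ into two relatively clopen sets. As $U\times[0,1]$ is metrizable, they have disjoint open neighbourhoods in it, and as $M$ is a sieve, no vertical meets both of these. So for each edge $e\in U$, the points of $W$ on $e$, including its endvertices, lie all in $N_0$ or all in~$N_1$. Hence $A=N_0\cap V$ and $B=N_1\cap V$ form a separation of $G-F$ with $N_0=W\cap G[A]$.
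\end{proof}

Let $h\colon\beta W\to G$ be the continuous extension of the inclusion map.

\begin{lemma}[Jumping Arc Lemma]\label{jumping}
Let $F\subset E$ be clopen. The components of $\cl{W-F}$ are precisely the sets $h^{-1}(H)\cap\cl{W-F}$, where $H$ is a component of $G-F$.
\end{lemma}
\begin{proof}
Put $Y=\cl{W-F}$, so that $h(Y)=G-F$. If $N$ is clopen in $Y$, then by the Separating Lemma its trace on $W-F$ is $W\cap G[A]$ for some separation $\{A,B\}$ of $G-F$. The clopen subset $h^{-1}(G[A])\cap Y$ of $Y$ has the same trace on the dense set $W-F$, and so it equals~$N$. Thus the clopen subsets of $Y$ are exactly the preimages in $Y$ of the clopen subsets of $G-F$. By Lemma~\ref{suraBura}, applied to both spaces, two points of $Y$ lie in the same component if and only if their images do.
\end{proof}

\subsection{Connected subsets of \texorpdfstring{$W$}{W}}
Connected subsets of $W$ itself are much scarcer than the Jumping Arc Lemma might suggest.

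\begin{lemma}\label{thinLemma}
Let $E_1,E_2,\ldots$ be closed subsets of $E$ over each of which $M$ is thin. If $Z\subset W$ is connected and all the points of $Z\setminus V$ lie over $\bigcup_nE_n$, then $Z$ has at most one point.
\end{lemma}
\begin{proof}
The sets $Z\cap V$ and $Z\cap(E_n\times[\frac1k,1-\frac1k])$, for $n\ge1$ and $k\ge2$, are zero-dimensional, closed in $Z$, and cover~$Z$. So $Z$ is zero-dimensional by Lemma~\ref{sumThm}.
\end{proof}

A \emph{cross-section} over a non-empty clopen set $F\subset E$ is the graph $R\subset E\times(0,1)$ of a continuous function $g\colon F\to(0,1)$. Every non-empty open subset of $G$ includes a cross-section. Deleting $R$ has much the same effect as deleting the edges in~$F$. Indeed, let
\[
r_R\colon G\setminus R\to G-F
\]
fix $G-F$ pointwise and, for $e\in F$, send $(e,t)$ to $\partial_0(e)$ if $t<g(e)$ and to $\partial_1(e)$ if $t>g(e)$. This map is continuous. For its domain is covered by three relatively closed sets, namely $G-F$ and the traces of the images in $G$ of the compact sets $\{\,(e,t)\mid t\le g(e)\,\}$ and $\{\,(e,t)\mid t\ge g(e)\,\}$, and it is continuous on each of them.

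\begin{definition}
We call $W$ \emph{fragile} if $W-F$ is hereditarily disconnected for every non-empty clopen $F\subset E$.
\end{definition}

\begin{proposition}\label{fragileProp}
Suppose that $G$ is connected, that $M$ is thin over every single edge, and that $W$ is fragile. Then every non-degenerate connected subset of $W$ meets every cross-section, and $W$ is widely-connected.
\end{proposition}
\begin{proof}
Let $Z\subset W$ be non-empty and connected, and suppose that it avoids a cross-section $R$ over~$F$. Since $V\subset W$, the map $r_R$ sends $Z$ into $W-F$, and hence to a single point. Each fibre of $r_R$ lies in finitely many edges, so $Z$ is a single point by Lemma~\ref{thinLemma}. It follows that non-degenerate connected subsets of $W$ are dense, and $W$ is connected by the Separating Lemma.
\end{proof}

\section{Two sieves}\label{secSieves}

\subsection{A completely metrizable sieve}
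Our first sieve is a variant of the set used by Lipham in~\cite{LiphamBucket}, and we include a full proof.

\begin{proposition}\label{GdeltaSieve}
For a Cantor set $C$, there is a sieve $N\subset C\times(0,1)$ that is a $G_\delta$-set and is thin over every point of $C$.
\end{proposition}
\begin{proof}
We take $C$ to be the middle-third set. Let $d_1,d_2,\ldots$ be a dense sequence of distinct points of $C$, each a limit of points of $C$ from both sides. Call the other points of $C$ \emph{ordinary}. The function
\[
f\colon C\to[0,1],\qquad f(c)=\sum_{d_n<c}2^{-n},
\]
is continuous at ordinary points and jumps upwards by $2^{-n}$ at~$d_n$. For each interval $I=[u,v]\subset(0,1)$ with rational $u<v$, let $P_I$ be the closure of the graph of $f_I=u+(v-u)f$. Then $P_I$ has one point over each ordinary point and two points over each~$d_n$. So $\bigcup_IP_I$ meets each vertical in a countable dense set, and its complement $N$ in $C\times(0,1)$ is a $G_\delta$-set that is thin over every point.

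Suppose that $U,O_0,O_1$ witness that $N$ is not a sieve; we may assume that $U$ is clopen. Call a point of $U\times[0,1]$ a \emph{switch} if it lies in the closures of both $O_0\cap L$ and $O_1\cap L$, where $L$ is its vertical. Since $O_0\cup O_1$ contains all but countably many points of each vertical over $U$, connectedness shows that
\begin{equation}\label{switch}
\text{every vertical segment that meets both $O_0$ and $O_1$ contains a switch.}
\end{equation}
Thus the closure $\Omega$ of the set of switches is non-empty. It avoids $O_0\cup O_1$, so it is covered by the sets~$P_I$. By Baire's theorem there are an interval $I$ and an open box $U'\times J$, with $J$ an interval, such that $\emptyset\ne\Omega\cap(U'\times J)\subset P_I$.

This box contains a switch. So after shrinking $U'$ to a smaller non-empty open set, we find $t_0,t_1\in J$ with $U'\times\{t_i\}\subset O_i$ for $i=0,1$. By symmetry we may assume that $t_0<t_1$. For ordinary $c\in U'$, the only possible switch on $\{c\}\times[t_0,t_1]$ is $(c,f_I(c))$. Hence \eqref{switch} gives $t_0<f_I(c)<t_1$ and
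\begin{equation}\label{sides}
(c,t)\notin O_1\ \text{ for }t_0\le t<f_I(c),\qquad (c,t)\notin O_0\ \text{ for }f_I(c)<t\le t_1.
\end{equation}

Now pick $d_n\in U'$. Ordinary points approach $d_n$ from both sides, so the one-sided limits $s_-<s_+$ of $f_I$ at $d_n$ lie in $[t_0,t_1]$. Choose $t\in(s_-,s_+)$ with $(d_n,t)\in O_0\cup O_1$. By \eqref{sides}, we have $(c,t)\notin O_0$ for ordinary $c$ just left of $d_n$, and $(c,t)\notin O_1$ for ordinary $c$ just right of~$d_n$. This is impossible, as $O_0$ and $O_1$ are open.
\end{proof}

\subsection{Labelled cross-sections}
For the remainder of this section, fix a Cantor set $E$ and a countable dense set $Q\subset E$. Let $T$ be the set of triadic rationals in $(0,1)$, and put $D=Q\times T$.

Our second sieve will be chosen point by point, and it has to avoid $\cont$ many cross-sections outside~$D$. At each step we need to know that the cross-sections chosen so far do not cover a given compact set. Under the Continuum Hypothesis, as in~\cite{Miller}, there are only countably many of them, and Baire's theorem applies. We shall instead use cross-sections that can be recognised from any one of their points outside~$D$.

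\begin{notation}
For a finite or infinite word $w$ over $\{0,1,2\}$, let $\widehat w$ be obtained from $w$ by deleting all zeros, and let $0.w$ be the number with ternary expansion~$w$. For finite $w$ of length $n$, put $I(w)=[0.w,\,0.w+3^{-n}]$. Every $t\in(0,1)\setminus T$ has a unique ternary expansion $w$, and we put $\lambda(t)=\widehat w\in\{1,2\}^\N$. The map $\lambda$ is continuous on $(0,1)\setminus T$.
\end{notation}

\begin{definition}
A cross-section $R$ has \emph{label} $x\in\{1,2\}^\N$ if $R\cap D$ is dense in $R$ and every point $(e,t)\in R\setminus D$ satisfies $t\notin T$ and $\lambda(t)=x$.
\end{definition}

\begin{lemma}\label{manyLabels}
Let $A\subset D$ be somewhere dense in $E\times(0,1)$. Then for $\cont$ many $x\in\{1,2\}^\N$ there is a cross-section $R$ with label $x$ and $R\cap D\subset A$.
\end{lemma}
\begin{proof}
Choose a non-empty clopen $U\subset E$ and a finite word $u$ such that $I(u)\subset(0,1)$ and the closure of $A$ includes $U\times I(u)$. For every non-empty clopen $P\subset U$ and every finite word $w$ extending $u$, fix a point $a(P,w)\in A$ over $P$ whose height lies in the interior of $I(w)$. The terminating expansion of this height properly extends~$w$. Fix also finite partitions $\mathcal P_0=\{U\},\mathcal P_1,\mathcal P_2,\ldots$ of $U$ into non-empty clopen sets, with mesh tending to zero, such that each member of $\mathcal P_n$ is the union of at least two members of $\mathcal P_{n+1}$. Order each $\mathcal P_n$ linearly.

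Let $y=(y_1,y_2,\ldots)$ be any sequence in $\{1,2\}$. We assign to every $P\in\bigcup_n\mathcal P_n$ a point $a_P\in A$ over $P$ and a finite word $w_P$ such that $a_P$ has height $0.w_P$. Along the way we keep a finite word $x$ over $\{1,2\}$. It only ever grows, and it has $\widehat{w_P}$ as an initial segment for every $P$ treated so far.

To begin, let $a_U=a(U,u)$, let $w_U$ be the terminating expansion of its height, and let $x=\widehat{w_U}$. In round $n\ge1$ we treat the sets $P\in\mathcal P_n$ in their order. Let $P'$ be the member of $\mathcal P_{n-1}$ that includes~$P$.
\begin{itemize}
\item If $a_{P'}$ lies over $P$, we put $a_P=a_{P'}$ and $w_P=w_{P'}0$.
\item Otherwise we call $P$ \emph{new}. We write the current word as $x=\widehat{w_{P'}}\,z$, put $a_P=a(P,w_{P'}z)$, and let $w_P$ be the terminating expansion of the height of~$a_P$. Then $\widehat{w_P}$ extends $x$, and we replace $x$ by $\widehat{w_P}$.
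\end{itemize}
At the end of round $n$ we append the two letters $1$ and $y_n$ to~$x$.

In the limit, $x$ grows into an infinite word $x^y$ containing infinitely many ones. If $y$ and $y'$ first differ at $n$, then their constructions agree until the last letter of round $n$ is written, so $x^y\ne x^{y'}$. It remains to find a suitable cross-section with label~$x^y$.

For $e\in U$ let $P_n(e)$ be the member of $\mathcal P_n$ containing~$e$. Each of the words $w_{P_n(e)}$ properly extends the previous one. Let $w_e$ be their union, and put $g(e)=0.w_e\in I(u)$. The function $g$ maps each $P\in\mathcal P_n$ into the interval $I(w_P)$ of length at most $3^{-n}$, so it is continuous. Let $R$ be its graph. If $a_P$ lies over $e$, then $w_e$ is $w_P$ followed by zeros, so $a_P\in R$. As $g$ is continuous and the first coordinates of the points $a_P$ are dense in $U$, these points are dense in~$R$.

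Finally, consider any $e\in U$. If only finitely many $P_n(e)$ are new, then the point $a_{P_n(e)}$ is eventually constant. It then lies over every $P_n(e)$, and hence over $e$, so $(e,g(e))\in A$. If infinitely many $P_n(e)$ are new, then the words $\widehat{w_{P_n(e)}}$ are arbitrarily long initial segments of $x^y$, so $\widehat{w_e}=x^y$. In particular $w_e$ contains infinitely many ones. Therefore $g(e)\notin T$ and $\lambda(g(e))=x^y$.
\end{proof}

Now fix a continuous map $\pi$ from $E$ to a metrizable space, all of whose fibres are nowhere dense. Call a set $S\subset E\times(0,1)$ an \emph{obstacle} if it is compact, avoids $D$, and projects onto a subset of $E$ with non-empty interior.

\begin{lemma}\label{avoiding}
Let $S$ be an obstacle, let $\mathcal R$ be a set of fewer than $\cont$ cross-sections with distinct labels, and let $Y$ be a set of fewer than $\cont$ values of~$\pi$. Then $S\setminus\bigcup\mathcal R$ contains a point $(e,t)$ with $t\notin T$ and $\pi(e)\notin Y$.
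\end{lemma}
\begin{proof}
Let $U$ be a non-empty clopen subset of the projection of~$S$. The function $s(e)=\min\{\,t\mid(e,t)\in S\,\}$ on $U$ is lower semicontinuous, and hence Borel. For $t\in T$, the closed set $\{\,e\mid(e,t)\in S\,\}$ avoids $Q$, so it is nowhere dense. Thus $U_0=\{\,e\in U\mid s(e)\notin T\,\}$ is a comeagre Borel subset of $U$, on which $\ell=\lambda\circ s$ is a Borel function.

Let $L$ be the set of all $x$ for which $\ell^{-1}(x)$ is not meagre. These fibres are disjoint, and each is comeagre in some member of a fixed countable base of non-empty open sets, so $L$ is countable. For $R\in\mathcal R$, the compact set $S\cap R$ avoids the dense subset $R\cap D$ of $R$, so its projection is nowhere dense in~$E$. Delete these projections from $U_0$ for the countably many $R\in\mathcal R$ whose label lies in~$L$. What remains is a comeagre set $U_1\subset U$.

For $e,e'\in U$ let $e\approx e'$ if $\pi(e)=\pi(e')$, or if $e,e'\in U_0$ and $\ell(e)=\ell(e')\notin L$. This is a Borel relation with meagre sections, so Lemma~\ref{mycielski} provides a Cantor set $P\subset U_1$ of pairwise unrelated points. Consider the $\cont$ many points $(e,s(e))\in S$ with $e\in P$. None has its height in $T$, so if one of them lies on a cross-section with label $x$, then $\ell(e)=x$. Hence a cross-section in $\mathcal R$ contains none of them if its label is in $L$, and at most one otherwise. Likewise, each element of $Y$ equals $\pi(e)$ for at most one $e\in P$. So fewer than $\cont$ of our points are excluded.
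\end{proof}

\subsection{A sieve with small traces on cross-sections}

\begin{proposition}\label{transfiniteSieve}
There is a sieve $M$ with $D\subset M\subset E\times(0,1)$ such that
\begin{enumerate}
\item $M$ has only countably many points over each fibre of $\pi$, and
\item for every somewhere dense $A\subset D$ there is a cross-section $R$ with $R\cap M\subset A$.
\end{enumerate}
\end{proposition}
\begin{proof}
List the obstacles as $(\,S_\alpha\mid\alpha<\cont\,)$ and the somewhere dense subsets of $D$ as $(\,A_\alpha\mid\alpha<\cont\,)$, allowing repetitions. We recursively choose cross-sections $R_\alpha$ with labels $x_\alpha$ and points $m_\alpha=(e_\alpha,t_\alpha)$ with $t_\alpha\notin T$.

In step $\alpha$, we first use Lemma~\ref{manyLabels} to choose $R_\alpha$ with $R_\alpha\cap D\subset A_\alpha$ so that $x_\alpha$ differs from $x_\xi$ and from $\lambda(t_\xi)$ for all $\xi<\alpha$. We then use Lemma~\ref{avoiding} to choose $m_\alpha\in S_\alpha\setminus\bigcup_{\xi\le\alpha}R_\xi$ with $t_\alpha\notin T$ and $\pi(e_\alpha)\ne\pi(e_\xi)$ for all $\xi<\alpha$.

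Put $M=D\cup\{\,m_\alpha\mid\alpha<\cont\,\}$. This set includes $D$ and meets every obstacle, so it is a sieve by Lemma~\ref{sieveBasics}~(iii). Statement (i) is clear. For (ii), note that $m_\xi\notin R_\alpha$ holds for $\xi\ge\alpha$ by the choice of $m_\xi$, and for $\xi<\alpha$ because $m_\xi\notin D$ and $\lambda(t_\xi)\ne x_\alpha$. Hence $R_\alpha\cap M\subset A_\alpha$.
\end{proof}

\section{Obtaining the two spaces from their graphs}\label{secProofs}

\subsection{A decomposable Stone-\texorpdfstring{\v{C}}{C}ech compactification}
In this subsection, $G$ is the graph $\mathbb{S}$ from Example~\ref{exSolenoid}. We call a sieve $M$ \emph{admissible} if it has no points over $\Ztwo\times\{0\}$ and is thin over $\{c\}\times\Ztwo$ for every $c\in\Ztwo$. Thus $W=V\cup M$ contains no inner points of the edges of the spine, and by Lemma~\ref{thinLemma} it meets every union of finitely many slices in a hereditarily disconnected set.

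\begin{lemma}\label{cascade}
If $M$ is an admissible sieve, then $W$ is fragile.
\end{lemma}
\begin{proof}
Let $F\subset E$ be non-empty and clopen. Shrinking $F$ only enlarges $W-F$, so we may assume that $F=C'\times B'$ with
\[
C'=c_0+2^k\Ztwo\quad\text{and}\quad B'=b_0+2^k\Ztwo,
\]
where $b_0$ is an integer with $0<b_0<2^k$. Let $Z\subset W-F$ be non-empty and connected. It suffices to show that $Z$ lies in finitely many slices.

For $(c,b)\in F$, let $P(c,b)\subset\Sigma_c$ be the path with vertices $[c,b+1],\ldots,[c,b+2^k]$ and edges $(c,b+1),\ldots,(c,b+2^k-1)$. For each $c\in C'$ these paths partition $\Sigma_c\cap(G-F)$. Put $b^*=b_0-2^k$. Then $P(c,b^*)$ includes the edge $(c,0)$, and with it both of the vertices that $\Sigma_c$ shares with other slices.

Consequently, for every clopen $F'\subset F$ avoiding $C'\times\{b^*\}$, the vertices of the paths $P(c,b)$ with $(c,b)\in F'$ form one side of a separation of $G-F$. The union of these paths is therefore clopen in $G-F$. So if $Z$ meets a path $P(c,b)$ with $b\ne b^*$, then it lies in that path and we are done. We may thus assume that
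\[
Z\subset\bigcup_{c\notin C'}\Sigma_c\ \cup\bigcup_{c\in C'}P(c,b^*).
\]

We now use that $Z$ contains no inner points of the edges $(c,0)$. For $c\in C'$, deleting these points splits $P(c,b^*)$ into two disjoint, possibly trivial, paths $P^-(c)\ni[c,0]$ and $P^+(c)\ni[c,1]$. Hence $Z$ is covered by the sets
\[
L(c)=P^+(c)\cup\Sigma_{c+1}\cup\dots\cup\Sigma_{c+2^k-1}\cup P^-(c+2^k),\qquad c\in C'.
\]
By the description of the intersections of slices in Example~\ref{exSolenoid}, these sets are pairwise disjoint. Moreover, $\bigcup_{c\in C''}L(c)$ is compact for every clopen $C''\subset C'$. So the map sending each $L(c)$ to $c$ is continuous on their union, and it is constant on the connected set~$Z$. Thus $Z$ lies in a single $L(c)$, and hence in $2^k+1$ slices.
\end{proof}

In the compactification, by contrast, the spine is intact.

\begin{lemma}\label{decomposable}
Let $M$ be any sieve for $\mathbb{S}$, and let $\gamma W$ be a Hausdorff compactification of $W=V\cup M$. Then $\gamma W$ is a decomposable continuum, and each of its finite subsets lies in a proper subcontinuum.
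\end{lemma}
\begin{proof}
The space $W$ is connected by the Separating Lemma, so $\gamma W$ is a continuum. Fix $k\ge1$. For $0\le j<2^k$ put
\[
C_j=j+2^k\Ztwo,\qquad F_j=C_j\times(1+2\Ztwo),\qquad W_j=W\cap\bigcup_{c\in C_j}\Sigma_c.
\]
The space $G-F_j$ includes the spine and all the slices $\Sigma_c$ with $c\notin C_j$. So these lie in a single component $H_j$ of $G-F_j$. By the Jumping Arc Lemma, the set $h^{-1}(H_j)\cap\cl{W-F_j}$ is a continuum, and it includes $W_i$ for all $i\ne j$.

Let $K_j$ be the image of this continuum under the canonical map $\beta W\to\gamma W$. Then $K_j$ lies in the closure of $W-F_j$ in $\gamma W$. As $W-F_j$ is a proper closed subset of $W$, the subcontinuum $K_j$ is proper. On the other hand, the closures of the sets $W_i$ cover $\gamma W$, and $K_j$ includes all of them except possibly that of~$W_j$. Hence $\gamma W=K_0\cup K_1$, and any set of fewer than $2^k$ points lies in some~$K_j$.
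\end{proof}

\begin{customthm}{\ref{main1}}
There is a completely metrizable widely-connected space $W\subset\R^3$ such that every Hausdorff compactification of $W$, and in particular $\beta W$, is decomposable. Moreover, every finite subset of such a compactification lies in a proper subcontinuum.
\end{customthm}
\begin{proof}
Let $N\subset\Ztwo\times(0,1)$ be the sieve from Proposition~\ref{GdeltaSieve}. The set of all $((c,b),t)$ with $(c,t)\in N$ is a sieve for $\mathbb{S}$, as one sees by restricting the sets in Definition~\ref{defSieve} to a fixed value of~$b$. By Lemma~\ref{sieveBasics}~(ii), so is
\[
M=\{\,((c,b),t)\mid(c,t)\in N\text{ and }b\ne0\,\}.
\]
Over $\{c\}\times\Ztwo$ this set is a product of two zero-dimensional spaces, so it is admissible.

By Lemma~\ref{cascade} and Proposition~\ref{fragileProp}, the space $W=V\cup M$ is widely-connected. Its complement $(E\times(0,1))\setminus M$ in the compact metrizable space $\mathbb{S}$ is $\sigma$-compact, so $W$ is completely metrizable. It embeds in $\R^3$ because $\mathbb{S}$ does. Lemma~\ref{decomposable} gives the remaining assertions.
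\end{proof}

\subsection{A biconnected set without a dispersion point}

\begin{lemma}\label{bigSide}
In the situation of Proposition~\ref{fragileProp}, suppose that $M$ includes $D$ and satisfies Proposition~\ref{transfiniteSieve}~{\normalfont(ii)}. Then $D\setminus Z$ is nowhere dense for every non-degenerate connected $Z\subset W$. Hence any finitely many such sets $Z$ have a common point.
\end{lemma}
\begin{proof}
If $D\setminus Z$ is somewhere dense, then some cross-section $R$ satisfies $R\cap W=R\cap M\subset D\setminus Z$. So $Z$ avoids $R$, contrary to Proposition~\ref{fragileProp}. The second claim follows because finitely many nowhere dense sets cannot cover the dense set~$D$.
\end{proof}

\begin{customthm}{\ref{main2}}
In ZFC, there is a widely-connected subset of the plane in which any finitely many connected subsets, each with more than one point, have a point in common. In particular, this set is biconnected and has no dispersion point.
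\end{customthm}
\begin{proof}
Let $G$ be the bucket-handle $\mathbb{K}\subset\R^2$ from Example~\ref{exBucket}. Let $M$ be the sieve that Proposition~\ref{transfiniteSieve} provides when $\pi$ is the identity on~$E$. It is countable, and hence thin, over every edge.

We claim that $W=V\cup M$ is fragile. Suppose that $F\subset E$ is non-empty and clopen and that $Z\subset W-F$ is non-degenerate and connected. The closure of $Z$ is a proper subcontinuum of $\mathbb{K}$, and therefore an arc. Deleting $V$ from this arc leaves only countably many components, each inside a single edge. This contradicts Lemma~\ref{thinLemma}.

So $W$ is widely-connected by Proposition~\ref{fragileProp}, and it has the stated intersection property by Lemma~\ref{bigSide}. In particular it is biconnected. By Lemma~\ref{noDispersion} it has no dispersion point.
\end{proof}

\section{Three observations about the construction}\label{secObs}

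Our first observation explains why the two theorems needed different graphs.

\begin{proposition}
Let $G$ be a connected Cantor graph, let $M$ be a sieve, and let $W=V\cup M$. Then $\beta W$ is decomposable if and only if $G$ is. In particular, the plane set constructed for Theorem~\ref{main2} has an indecomposable \SC\ compactification.
\end{proposition}
\begin{proof}
Let $H$ be a proper subcontinuum of $G$ with non-empty interior. We can find a non-empty open box $U\times J\subset H$ and a cross-section $R$ avoiding $H$ over a set $F$ disjoint from~$U$. Then $r_R(H)$ is a connected subset of $G-F$ that includes $U\times J$. By the Jumping Arc Lemma, one component of $\cl{W-F}$ includes the non-empty open subset $W\cap(U\times J)$ of~$W$. This component is a proper subcontinuum of $\beta W$ with non-empty interior.

Conversely, let $K$ be a proper subcontinuum of $\beta W$ with non-empty interior. The continuum $h(K)$ includes a non-empty open subset of $W$, so it has non-empty interior in~$G$. Choose a non-empty open $O\subset G$ such that $\cl{W\cap O}$ avoids~$K$. This closure includes $h^{-1}(O)$, so $h(K)\ne G$.
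\end{proof}

An ultrafilter tangle of a graph selects a big side of every separation, although it is not induced by a vertex or an end~\cite{Diestel,KP}. Our second observation is that the biconnected set carries a structure of the same kind.

\begin{proposition}
Let $W$ be the set constructed for Theorem~\ref{main2}. There is a free ultrafilter $\mathcal U$ on the countable set $D\subset W$ such that, for every bipartition of $W$, the side whose trace on $D$ is not in $\mathcal U$ is hereditarily disconnected.
\end{proposition}
\begin{proof}
The subsets of $D$ with nowhere dense complement in $D$ form a filter that contains the cofinite sets. Extend it to an ultrafilter~$\mathcal U$. By Lemma~\ref{bigSide}, every set that includes a non-degenerate connected subset of $W$ has its trace in~$\mathcal U$.
\end{proof}

Finally, assuming biconnectedness does not rescue a positive answer to Bellamy's question.

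\begin{theorem}
In ZFC, there is a widely-connected and biconnected subset of $\R^3$ all of whose Hausdorff compactifications are decomposable.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{transfiniteSieve} to the edge space of $\mathbb{S}$, with $\pi(c,b)=c$ and with $Q$ disjoint from $\Ztwo\times\{0\}$. Delete from the resulting sieve all its points over $\Ztwo\times\{0\}$. By Lemma~\ref{sieveBasics}~(ii) this leaves an admissible sieve $M$, which still includes $D$ and satisfies Proposition~\ref{transfiniteSieve}~(ii). Now apply Lemma~\ref{cascade}, Proposition~\ref{fragileProp} and Lemmas~\ref{decomposable} and~\ref{bigSide} to $W=V\cup M$.
\end{proof}

Our methods do not decide whether the space in Theorem~\ref{main1} can be found in the plane, or whether the one in Theorem~\ref{main2} can be completely metrizable.

\end{document}
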